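\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasi-cocycles on universal lattices]{A short proof of the boundedness of quasi-cocycles on universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma=SL_n(\mathbb{Z}[x_1,\ldots,x_k])$ with $n\geq 4$, and let $B$ be an $L^p$ space with $1<p<\infty$ or a space isomorphic to a Hilbert space. Mimura proved that $\Gamma$ has property $(\mathrm{FF}_B)/\mathrm{T}$: every quasi-cocycle into an isometric representation on $B$ stays at bounded distance from the invariant vectors. We give a short direct proof. Its main point is a criterion for spectral gap, obtained by repeatedly replacing a vector with the midpoint of itself and a translate. The proof uses no ultralimits, reduced cohomology or fixed point theorems for affine actions, and it avoids Vaserstein's bounded generation. No form of property $(\mathrm{T})$, relative or global, is assumed.
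\end{abstract}

\maketitle

\section{\textbf{Introduction and main results}}\label{sec:intro}

Bader--Furman--Gelander--Monod \cite{BFGM} extended Kazhdan's property (T) to a Banach space $B$ in two ways: as a spectral gap property $(\mathrm{T}_B)$ for isometric representations, and as a fixed point property $(\mathrm{F}_B)$ for affine isometric actions. M. Mimura \cite{Mim1} studied a version of the latter which tolerates bounded errors. Given an isometric representation $\rho$ of a group $\Gamma$ on $B$, a map $b\colon\Gamma\to B$ is a \textit{quasi-$\rho$-cocycle} if its \textit{defect}
$$
\Delta=\sup_{g,h\in\Gamma}\|b(gh)-b(g)-\rho(g)b(h)\|
$$
is finite. The group has \textit{property} $(\mathrm{FF}_B)/\mathrm{T}$ if
$$
\sup_{g\in\Gamma}\dist\bigl(b(g),B^{\rho(\Gamma)}\bigr)<\infty
$$
for all such $\rho$ and $b$, where $B^{\rho(\Gamma)}$ is the space of invariant vectors. We write $\mathcal{C}$ for the class of the following real or complex Banach spaces:
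\begin{itemize}
\item the $L^p$ spaces of arbitrary measures, for $1<p<\infty$;
\item the spaces isomorphic to a Hilbert space.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of \cite{Mim1}.

\begin{thm}[Main Theorem; {\cite[Theorem 1.5]{Mim1}}]\label{thm:main}
For all $k\geq0$, $n\geq4$ and $B\in\mathcal{C}$, the universal lattice $SL_n(\mathbb{Z}[x_1,\ldots,x_k])$ has property $(\mathrm{FF}_B)/\mathrm{T}$.
\end{thm}

The hardest step in \cite{Mim1} is property $(\mathrm{T}_B)$ for the whole group. It is deduced there from $(\mathrm{F}_B)$, which is proved by the method of Y. Shalom \cite{Sha2}. One takes a scaling ultralimit to obtain nonzero reduced cohomology, takes a second ultralimit to minimize the distance between two fixed point sets, and applies the bounded generation theorem of L. Vaserstein \cite{Vas}.

Mimura later showed how to do without Vaserstein's theorem. For quasi-cocycles, he observed in \cite{Mim2}, \cite{Mim3} (for unitary representations) that an elementary lemma of A. Suslin is enough, \textit{once property} (T) \textit{is known}. For fixed points, he found a self-improvement argument \cite{Mim4}. I. Oppenheim \cite{Opp} generalized it and, by further estimates in Heisenberg groups, obtained $(\mathrm{F}_B)$ for all uniformly convex $B$. These fixed point theorems still rest on ultraproducts and on relative fixed point theorems. The proofs of property (T) in \cite{EJ} and, for large $n$, in \cite{SS} are different, but they concern isometries of a Hilbert norm. The shortest route to Theorem~\ref{thm:main} that we know in the literature thus combines the relative results of \cite{Mim1} with \cite{Mim4} and the argument of \cite{Mim3}.

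We show that Suslin's lemma gives property $(\mathrm{T}_B)$ as well, so that the whole passage through affine actions can be omitted. For a subset $X$ of the group, put
$$
\delta_X(\xi)=\sup_{g\in X}\|\rho(g)\xi-\xi\|\qquad(\xi\in B).
$$
The following criterion is the new ingredient. We have not found it in the literature, and its proof takes less than a page.

\begin{thm}\label{thm:gap}
Let $\Gamma$ be a group generated by a finite nonempty set $S$, and let
$$
\widetilde S=\{gs^mg^{-1}: g\in\Gamma,\ s\in S,\ m\in\mathbb{Z}\}.
$$
Let $\rho$ be an isometric representation of $\Gamma$ on a superreflexive space $B$. If $\delta_{\widetilde S}\leq C\delta_S$ on $B$ for some constant $C$, then there is a constant $C'$ such that $\dist(\xi,B^{\rho(\Gamma)})\leq C'\delta_S(\xi)$ for all $\xi\in B$.
\end{thm}

To check the hypothesis we need relative property $(\mathrm{T}_B)$ in the form below. Here $A_k=\mathbb{Z}[x_1,\ldots,x_k]$, and $EL_2$ is the group generated by the elementary matrices of size two.

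\begin{thm}[cf.\ {\cite[Theorem 1.4]{Mim1}}]\label{thm:rel}
Let $G=EL_2(A_k)\ltimes A_k^2$ and $N=A_k^2$. For every isometric representation of $G$ on a space $B\in\mathcal{C}$, there are a finite set $F\subset G$ and a constant $C$ such that $\delta_N\leq C\delta_F$ on $B$.
\end{thm}

We prove this in full. The spectral method and the valuation that we use come from M. Burger \cite{Bur} and Shalom \cite{Sha1} (see also \cite{Kas}), and the idea of first making $N$ unitary is taken from \cite{Mim1}. See \cite{DV} for recent work on such relative properties. The proof in \cite{Mim1} continues with a uniformly smooth renorming, the duality mapping and the Jordan decomposition of a signed measure. We replace these by a pigeonhole argument.

Apart from classical functional analysis, the only result we use without proof is Suslin's theorem that $SL_n(A_k)$ is generated by elementary matrices. The earlier proofs need it too.

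\medskip

\textit{Organization of this paper}: Section~\ref{sec:pre} collects elementary inequalities, classical facts and Suslin's lemma. Theorems~\ref{thm:gap} and~\ref{thm:rel} are proved in Sections~\ref{sec:gap} and~\ref{sec:rel}, independently of each other. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:app} we recover the fixed point property and the application to bounded cohomology.

\bigskip

\noindent\textit{\textbf{Notation and convention.}}
Groups are discrete, and $[g,h]=ghg^{-1}h^{-1}$. We usually write $g\xi$ for $\rho(g)\xi$. Constants may depend on the group and the representation. A bounded sequence $(\xi_j)$ is called \textit{almost invariant} if $\|g\xi_j-\xi_j\|\to0$ for every $g$ in the group.

\section{\textbf{Preliminaries}}\label{sec:pre}

\subsection{\textbf{Displacements and quasi-cocycles}}
Let $\rho$ be isometric. If every element of $Y$ is a product of at most $l$ elements of $X\cup X^{-1}$, then the triangle inequality gives
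\begin{equation}\label{eq:word}
\delta_Y\leq l\,\delta_X.
\end{equation}
Let $b$ be a quasi-$\rho$-cocycle with defect $\Delta$. By induction on $l$,
\begin{equation}\label{eq:sum}
\Bigl\|b(g_1\cdots g_l)-\sum_{i=1}^{l}g_1\cdots g_{i-1}b(g_i)\Bigr\|\leq l\Delta.
\end{equation}
Moreover, $b(sg)$ is within $\Delta$ of both $b(s)+sb(g)$ and $b(g)+gb(g^{-1}sg)$. Hence
\begin{equation}\label{eq:conj}
\|sb(g)-b(g)\|\leq\|b(s)\|+\|b(g^{-1}sg)\|+2\Delta
\end{equation}
for all elements $s,g$ of the group.

\subsection{\textbf{Classical facts on Banach spaces}}\label{subsec:banach}
A norm is \textit{uniformly convex} if for each $\varepsilon>0$ there is $\lambda\in(0,1)$ such that
$$
\|\xi\|,\|\eta\|\leq r\ \text{ and }\ \|\xi-\eta\|\geq\varepsilon r
\quad\Longrightarrow\quad \|(\xi+\eta)/2\|\leq\lambda r.
$$
A Banach space is \textit{superreflexive} if it has an equivalent uniformly convex norm. Such spaces are reflexive, their finite direct sums are superreflexive \cite{Day}, and by Clarkson's inequalities they include all members of $\mathcal{C}$.

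We use the \textit{mean ergodic theorem} in the following form. For an isometric representation of a countable abelian group $N$ on a reflexive space $B$, the averages over a F{\o}lner sequence converge strongly to a projection onto $B^{\rho(N)}$. Its kernel is the closed span of $\{v\xi-\xi:v\in N,\ \xi\in B\}$.

The \textit{Mazur map} $\Phi\colon L^p\to L^2$, $\Phi(f)=|f|^{p/2-1}f$, is a homeomorphism with $\|\Phi(f)\|_2^2=\|f\|_p^p$. Both $\Phi$ and $\Phi^{-1}$ are uniformly continuous on the unit spheres \cite[Theorem 9.1]{BL}. As in \cite[\S4]{BFGM}, if $V$ is a surjective linear isometry of $L^p$, then $\Phi V\Phi^{-1}$ is a surjective linear isometry of $L^2$. We recall the reason, which is valid for any measure. For $p\ne2$, the equality $\|f+g\|^p+\|f-g\|^p=2\|f\|^p+2\|g\|^p$ holds exactly when $fg=0$ \cite{Lam}, so $V$ preserves disjointness of supports. Therefore
$$
\Phi V\Phi^{-1}\Bigl(\sum_i a_i1_{X_i}\Bigr)=\sum_i a_i\Phi(V1_{X_i})
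$$
for finitely many disjoint sets $X_i$ of finite measure. Thus $\Phi V\Phi^{-1}$ is linear on simple functions, and by continuity on $L^2$.

\subsection{\textbf{Elementary matrices}}\label{subsec:elem}
Let $A$ be a commutative unital ring, and let $e_1,\ldots,e_n$ be the standard columns in $A^n$. The \textit{elementary matrices} $E_{ij}(a)=I+ae_ie_j^{t}$, for $i\ne j$ and $a\in A$, generate the group $EL_n(A)$. For distinct $i,j,l$ we have
$$
E_{ij}(a)E_{ij}(a')=E_{ij}(a+a'),\qquad [E_{ij}(a),E_{jl}(a')]=E_{il}(aa').
$$
So for $n\geq3$ the group $EL_n(A_k)$ is perfect, and is generated by the finite set
$$
S=\{E_{ij}(a): i\neq j,\ a\in\{1,x_1,\ldots,x_k\}\}.
$$
Suslin's theorem \cite{Sus} states that $SL_n(A_k)=EL_n(A_k)$ for $n\geq3$. The next lemma is the computation behind his normality theorem in the same paper; see also \cite[\S4]{Mim3}.

\begin{lem}[Suslin]\label{lem:suslin}
For $n\geq3$, every conjugate of an elementary matrix by an element of $GL_n(A)$ is a product of at most $3n^3$ elementary matrices.
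\end{lem}

\begin{proof}
We have $gE_{ij}(a)g^{-1}=I+uv$, where $u=ge_i$ is a column and $v=ae_j^tg^{-1}$ is a row. Put $w=e_i^tg^{-1}$. Since $vu=0$ and $wu=1$, comparison of coordinates gives
$$
v=\sum_{l<m}y_{lm},\qquad y_{lm}=(v_lw_m-v_mw_l)(u_me_l^t-u_le_m^t).
$$
Each $y_{lm}u$ is zero, so $I+uv=\prod_{l<m}(I+uy_{lm})$. As $n\geq3$, the row $y=y_{lm}$ has a zero coordinate, say $ye_r=0$. The column $u'=u-u_re_r$ satisfies $e_r^tu'=0$ and $yu'=0$. Multiplying out, we get
$$
I+uy=(I+u'y)(I+u_re_ry)=[I+u'e_r^t,\ I+e_ry]\,(I+u_re_ry).
$$
The right side is a product of five matrices, each differing from $I$ only in the off-diagonal entries of one row or one column. Each of them is a product of $n-1$ elementary matrices. The total number is $5(n-1)\binom n2\leq3n^3$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:gap}}}\label{sec:gap}

When a spectral gap is known, iterated averages converge geometrically to an invariant vector; see for instance \cite{DN}. Here we do not know a gap for the norm, but the hypothesis provides one for a seminorm which measures displacement, and that is enough for convergence. The seminorm is made invariant by a supremum over the group, as in \cite[Proposition 2.3]{BFGM}.

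\begin{proof}[Proof of Theorem \ref{thm:gap}]
Give $\bigoplus_{s\in S}B$ a uniformly convex norm which is equivalent to the maximum norm and not larger than it. Define
$$
D\xi=(s\xi-\xi)_{s\in S},\qquad |\xi|=\sup_{g\in\Gamma}\|D(g\xi)\|.
$$
By hypothesis there is $\varepsilon>0$ such that $\varepsilon\delta_{\widetilde S}(\xi)\leq\|D\xi\|\leq\delta_S(\xi)\leq\delta_{\widetilde S}(\xi)$ for all $\xi$. Since $\widetilde S$ is closed under conjugation, $\delta_{\widetilde S}(g\xi)=\delta_{\widetilde S}(\xi)$. It follows that
\begin{equation}\label{eq:compare}
\varepsilon\delta_{\widetilde S}(\xi)\leq\|D(g\xi)\|\leq|\xi|\leq\delta_{\widetilde S}(\xi)
\quad\text{and}\quad
\varepsilon|\xi|\leq\delta_S(\xi)\leq\varepsilon^{-1}|\xi|
\end{equation}
for all $g\in\Gamma$ and $\xi\in B$.

Given $\xi$, choose $s\in S$ so that $\eta=s\xi-\xi$ has norm $\delta_S(\xi)$. All powers of $s$ lie in $\widetilde S$. Hence the averages
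$$
\frac1m\sum_{i=0}^{m-1}s^i\eta=\frac{s^m\xi-\xi}{m}
$$
are within $\delta_{\widetilde S}(\eta)$ of $\eta$. They tend to $0$, so $\|\eta\|\leq\delta_{\widetilde S}(\eta)$. By \eqref{eq:compare}, for \textit{every} $g\in\Gamma$,
$$
\|D(gs\xi)-D(g\xi)\|=\|D(g\eta)\|\geq\varepsilon\delta_{\widetilde S}(\eta)\geq\varepsilon\|\eta\|\geq\varepsilon^2|\xi|.
$$
Both $D(gs\xi)$ and $D(g\xi)$ have norm at most $|\xi|$. By uniform convexity their midpoint has norm at most $\lambda|\xi|$, where $\lambda<1$ is independent of $g$ and $\xi$. Taking the supremum over $g$, we find that $\xi'=(\xi+s\xi)/2$ satisfies
$$
|\xi'|\leq\lambda|\xi|,\qquad\|\xi'-\xi\|=\frac{\delta_S(\xi)}2\leq\frac{|\xi|}{2\varepsilon}.
$$

Now iterate: put $\xi_0=\xi$ and $\xi_{j+1}=(\xi_j)'$. Then $|\xi_j|\leq\lambda^j|\xi|$ and $\|\xi_{j+1}-\xi_j\|\leq\lambda^j|\xi|/(2\varepsilon)$. So $(\xi_j)$ converges in $B$ to a vector $\xi_\infty$. This vector is invariant, because $\delta_S(\xi_j)\leq\varepsilon^{-1}|\xi_j|\to0$. Finally,
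\[
\|\xi-\xi_\infty\|\leq\frac{|\xi|}{2\varepsilon(1-\lambda)}\leq\frac{\delta_S(\xi)}{2\varepsilon^2(1-\lambda)}.\qedhere
\]
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:rel}}}\label{sec:rel}

In this section $G=EL_2(A_k)\ltimes A_k^2$ and $N=A_k^2$. Both kinds of spaces in $\mathcal{C}$ are handled by one lemma on Hilbert spaces.

\begin{lem}\label{lem:hilbert}
Let $\rho$ be a representation of $G$ on a Hilbert space $\mathcal{H}$ with $\sup_g\|\rho(g)\|<\infty$. Then $\dist(\xi_j,\mathcal{H}^{\rho(N)})\to0$ for every almost invariant sequence $(\xi_j)$. In particular, $\delta_N(\xi_j)\to0$.
\end{lem}

\begin{proof}
We argue by induction on $k$, treating the case $k=0$ and the inductive step together. Complexify $\mathcal{H}$ if necessary. Averaging the inner product with an invariant mean on the abelian group $N$, we get an equivalent inner product for which $N$ acts unitarily \cite{Dix}. We use this one from now on, put $M=\sup_g\|\rho(g)\|$, and rescale so that $\|\xi_j\|\leq1$.

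Let $\widehat{A_k}=\mathrm{Hom}(A_k,\mathbb{R}/\mathbb{Z})$, an $A_k$-module by $(a\chi)(a')=\chi(aa')$. The group $EL_2(A_k)$ acts on $\widehat N=\widehat{A_k}\times\widehat{A_k}$ by $(g\chi)(v)=\chi(g^{-1}v)$. In particular,
$$
E_{12}(-a)(\chi_1,\chi_2)=(\chi_1,\chi_2+a\chi_1),
$$
and symmetrically for $E_{21}(-a)$. Let $P$ be the spectral measure of $\rho|_N$ on $\widehat N$. For $g\in EL_2(A_k)$ we have $\rho(g)P(Z)\rho(g)^{-1}=P(gZ)$, since both sides are measures in $Z$ with Fourier transform $v\mapsto\rho(gv)$. Therefore
\begin{equation}\label{eq:move}
\|P(Z)\xi\|\leq M\|P(gZ)g\xi\|\leq M\|P(gZ)\xi\|+M\|g\xi-\xi\|.
\end{equation}
We must show that $P(\widehat N\setminus\{0\})\xi_j\to0$.

Define an element $x\in A_k$ and a Borel function $\nu$ on $\widehat{A_k}$ as follows.
\begin{itemize}
\item If $k=0$, let $x=4$, and let $\nu(\chi)$ be the distance from $\chi(1)$ to $0$ in $\mathbb{R}/\mathbb{Z}$.
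\item If $k\geq1$, let $x=x_k$ and $\nu(0)=0$. For $\chi\neq0$ let $\nu(\chi)=4^{-d}$, where $d\geq0$ is least such that $\chi$ is nonzero on $x^dA_{k-1}$.
\end{itemize}
In both cases $\nu$ is symmetric and subadditive, vanishes only at $0$, and satisfies
\begin{equation}\label{eq:expand}
\nu(x\chi)=4\nu(\chi)\qquad\text{whenever }\nu(\chi)\leq1/8.
\end{equation}
Fix $m\geq1$ and put $r=4^{-m-1}$. Then $\widehat N\setminus\{0\}$ is covered by the three sets
\begin{align*}
W&=\{(\chi_1,\chi_2):\nu(\chi_1)>r\ \text{ or }\ \nu(\chi_2)>r\},\\
Z_1&=\{(\chi_1,\chi_2)\neq0:\nu(\chi_2)\leq\nu(\chi_1)\leq r\},\\
Z_2&=\{(\chi_1,\chi_2)\neq0:\nu(\chi_1)\leq\nu(\chi_2)\leq r\}.
\end{align*}

First we show that $P(W)\xi_j\to0$. Suppose $k=0$. Since $|e^{2\pi\sqrt{-1}t}-1|\geq4|t|$ for $|t|\leq1/2$, the basis vectors $e_1,e_2$ of $N$ give
$$
4r\|P(W)\xi_j\|\leq\|\rho(e_1)\xi_j-\xi_j\|+\|\rho(e_2)\xi_j-\xi_j\|\longrightarrow0.
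$$
Suppose $k\geq1$, and let $W_d$ be the set of characters which are nonzero on $N_d=x^dA_{k-1}\times x^dA_{k-1}$. Then $W$ is the union of finitely many $W_d$. The subgroup $EL_2(A_{k-1})\ltimes N_d$ of $G$ is a copy of $EL_2(A_{k-1})\ltimes A_{k-1}^2$. So the induction hypothesis gives $\|P(W_d)\xi_j\|=\dist(\xi_j,\mathcal{H}^{\rho(N_d)})\to0$, as required.

Next, let $g_i=E_{12}(-x^i)$ for $1\leq i\leq m$. For $(\chi_1,\chi_2)\in Z_1$ we have $\nu(x^i\chi_1)=4^i\nu(\chi_1)>0$ by \eqref{eq:expand}, and so
$$
4^i-1\leq\frac{\nu(\chi_2+x^i\chi_1)}{\nu(\chi_1)}\leq4^i+1.
$$
Hence $g_1Z_1,\ldots,g_mZ_1$ are pairwise disjoint, and their spectral projections are orthogonal. For each $j$, some $i$ therefore satisfies $\|P(g_iZ_1)\xi_j\|\leq m^{-1/2}$. By \eqref{eq:move}, $\limsup_j\|P(Z_1)\xi_j\|\leq Mm^{-1/2}$. The same holds for $Z_2$ by symmetry. Altogether
$$
\limsup_j\|P(\widehat N\setminus\{0\})\xi_j\|\leq2Mm^{-1/2},
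$$
and $m$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Every almost invariant sequence $(\xi_j)$ of unit vectors in $B$ satisfies $\delta_N(\xi_j)\to0$. If $B$ is isomorphic to a Hilbert space, this is Lemma~\ref{lem:hilbert}. If $B=L^p$, apply the lemma to the representation $\Phi\rho(\cdot)\Phi^{-1}$ and its almost invariant sequence $(\Phi(\xi_j))$, and return by the uniform continuity of $\Phi^{-1}$.

By the mean ergodic theorem, $B=B^{\rho(N)}\oplus B'$, where $B'$ is the closed span of the vectors $v\xi-\xi$ with $v\in N$. Both summands are $G$-invariant, because $N$ is normal. So the projection $Q$ onto $B'$ commutes with $G$, and $\|Q\|\leq2$. For $\eta\in B'$ the F{\o}lner averages of $\eta$ tend to $0$, whence $\|\eta\|\leq\delta_N(\eta)$. By the first paragraph, $B'$ contains no almost invariant sequence of unit vectors. As $G$ is countable, there are a finite set $F\subset G$ and a constant $K$ with $\|\eta\|\leq K\delta_F(\eta)$ for all $\eta\in B'$. Thus, for all $\xi\in B$,
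\[
\delta_N(\xi)=\delta_N(Q\xi)\leq2\|Q\xi\|\leq2K\delta_F(Q\xi)\leq4K\delta_F(\xi).\qedhere
\]
\end{proof}

\section{\textbf{Quasi-cocycles and property $(\mathrm{FF}_B)/\mathrm{T}$}}\label{sec:main}

Let $n\geq3$ and $\Gamma=SL_n(A_k)=EL_n(A_k)$. Let $S$ be the generating set of Subsection~\ref{subsec:elem}, and let $U$ be the set of all elementary matrices. Fix an isometric representation $\rho$ of $\Gamma$ on a space $B\in\mathcal{C}$.

Write $U_{ij}=E_{ij}(A_k)$. For distinct $i,j,l$, the group $\langle U_{ij},U_{ji},U_{il},U_{jl}\rangle$ is a copy of $EL_2(A_k)\ltimes A_k^2$, in which $U_{il}U_{jl}$ corresponds to $A_k^2$. By taking inverse transposes, the same holds for $\langle U_{ij},U_{ji},U_{li},U_{lj}\rangle$ and $U_{li}U_{lj}$. Theorem~\ref{thm:rel} applies to each of these copies. We first obtain property $(\mathrm{T}_B)$.

\begin{prop}\label{prop:T}
There is a constant $C$ such that $\dist(\xi,B^{\rho(\Gamma)})\leq C\delta_S(\xi)$ for all $\xi\in B$.
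\end{prop}

\begin{proof}
Theorem~\ref{thm:rel}, applied to the finitely many copies above, gives a finite set $F\subset\Gamma$ and a constant $C_1$ with $\delta_U\leq C_1\delta_F$. The elements of $\widetilde S$ are conjugates of elementary matrices. So Lemma~\ref{lem:suslin} and \eqref{eq:word} give
$$
\delta_{\widetilde S}\leq3n^3\delta_U\leq3n^3C_1\delta_F\leq3n^3C_1l\,\delta_S,
$$
where $l$ bounds the word length on $F$ with respect to $S$. Now apply Theorem~\ref{thm:gap}.
\end{proof}

The next proposition is the only place where $n\geq4$ is needed. The two subgroups in its proof are those of \cite[\S3]{Mim1}. We finish with the distortion of elementary matrices, which makes it unnecessary to decompose the quasi-cocycle.

\begin{prop}\label{prop:U}
If $n\geq4$, then every quasi-$\rho$-cocycle $b$ is bounded on $U$.
\end{prop}

\begin{proof}
By the symmetry of the indices, it suffices to bound $b$ on $U_{14}$. This group commutes with
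$$
G_1=\langle U_{23},U_{32},U_{12},U_{13}\rangle
\quad\text{and}\quad
G_2=\langle U_{23},U_{32},U_{24},U_{34}\rangle.
$$
We have $E_{14}(a)=[E_{12}(a),E_{24}(1)]$. So Theorem~\ref{thm:rel} for $G_1$ and $G_2$, together with \eqref{eq:word}, gives a finite set $F\subset G_1\cup G_2$ and a constant $C$ such that $\delta_{U_{14}}\leq C\delta_F$.

Let $h=E_{14}(a)$, and let $\Delta$ be the defect of $b$. Since $h$ commutes with $F$, inequality \eqref{eq:conj} gives
$$
\delta_{U_{14}}(b(h))\leq C\delta_F(b(h))\leq K:=2C\Bigl(\max_{s\in F}\|b(s)\|+\Delta\Bigr).
$$
In particular, every $h^ib(h)$ is within $K$ of $b(h)$. By \eqref{eq:sum}, for all $m\geq1$,
$$
\|b(h)\|\leq m^{-2}\|b(h^{m^2})\|+K+\Delta.
$$
But $h^{m^2}=[E_{12}(a)^m,E_{24}(1)^m]$, so \eqref{eq:sum} also shows that $\|b(h^{m^2})\|=O(m)$ for fixed $a$. Letting $m\to\infty$, we get $\|b(h)\|\leq K+\Delta$. This bound does not depend on $a$.
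\end{proof}

We conclude as in \cite{Mim3}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ be a quasi-$\rho$-cocycle with defect $\Delta$. By Proposition~\ref{prop:U}, Lemma~\ref{lem:suslin} and \eqref{eq:sum}, the number $R=\sup_{t\in\widetilde S}\|b(t)\|$ is finite. By \eqref{eq:conj}, $\delta_S(b(g))\leq2R+2\Delta$ for all $g\in\Gamma$. With $C$ as in Proposition~\ref{prop:T}, we obtain
\[
\sup_{g\in\Gamma}\dist\bigl(b(g),B^{\rho(\Gamma)}\bigr)\leq2C(R+\Delta).\qedhere
\]
\end{proof}

\section{\textbf{Applications}}\label{sec:app}

The fixed point property, which was an ingredient of the original proof, now comes out as a consequence.

\begin{cor}[cf.\ {\cite[Theorem 1.2 and Corollary 1.7]{Mim1}}]
Let $\Gamma=SL_n(A_k)$ with $n\geq4$, and let $B\in\mathcal{C}$.
\begin{enumerate}[\upshape(i)]
\item Every affine isometric action of $\Gamma$ on $B$ has a fixed point.
\item If $\rho$ is an isometric representation with $B^{\rho(\Gamma)}=0$, then the comparison map $H_b^2(\Gamma;B,\rho)\to H^2(\Gamma;B,\rho)$ is injective.
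\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $\rho$ be the linear part of the action. By Theorem~\ref{thm:main}, the induced action on the reflexive space $B/B^{\rho(\Gamma)}$ has bounded orbits. It has a fixed point by the Ryll-Nardzewski theorem. After a change of origin, the cocycle of the action thus takes values in $B^{\rho(\Gamma)}$. It is then a homomorphism, and it vanishes because $\Gamma$ is perfect.

(ii) A class in the kernel is represented by the coboundary of a quasi-$\rho$-cocycle. By Theorem~\ref{thm:main} this quasi-cocycle is bounded, so the class is zero.
\end{proof}

\end{document}
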